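\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{dfn}[equation]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\title[Integral motives without Rost nilpotence]
{Integral motives, transfers, and lifting of decompositions
without Rost nilpotence}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
This article gives a short proof of the theorem of Semenov and Zhykhovich
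which describes integral decompositions of Chow motives through
decompositions modulo primes.

We lift a projector directly over the base field by adding a transfer to an
approximate projector. The argument shows that the Rost nilpotence principle
can be removed from the hypotheses of the theorem.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the passage from Chow motives with finite
coefficients to {\it integral} Chow motives.

Several authors have dealt with this passage. Vishik and Yagita give general
statements on lifting projectors and isomorphisms modulo nilpotents in
\cite[Section~2]{ViYa}. Haution shows in \cite{Hau} that for quadrics nothing
is lost, up to isomorphism, when integral motives are reduced modulo $2$.
Petrov, Semenov, and Zainoulline treat twisted flag varieties of inner type in
\cite[Thm.~2.16]{PSZ} (see the introduction of \cite{SZ} for reservations about
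the proof). Recently Lin, Sechin, and Shinder \cite{LSS} have studied the
complementary question of how integral motives are related when they are
isomorphic at every prime.

For decompositions, a general criterion is due to Semenov and Zhykhovich
\cite[Thm.~3.4]{SZ}. They consider a smooth projective variety of inner type
which is split by a finite Galois extension $E/F$ and satisfies the Rost
nilpotence principle. They prove that a distribution of the Tate motives over
$E$ into groups comes from an integral decomposition over $F$ as soon as it
comes from a decomposition modulo each prime divisor of $m=[E:F]$. Their results
on the relative Krull-Schmidt principle and on generalized Severi-Brauer
varieties are deduced from this theorem.

Their proof is the closest to ours. It takes place over $E$, with complete
systems of orthogonal rational projectors. Such a system is lifted to
$\Z/p^\alpha\Z$ by the Fitting lemma, written in dual bases of cycles by the
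Krull-Schmidt theorem, assembled modulo $m$, and lifted to $\Z$ by the
surjectivity of $\SL_n(\Z)\to\SL_n(\Z/m\Z)$. Rost nilpotence and the lifting of
idempotents modulo a nil ideal then bring the system back to $F$.

We stay over $F$ and lift one projector. The point is that
{\it an endomorphism which is a projector both modulo $m$ and over $E$ is itself
a projector}, as a two-line transfer argument shows. So there is no descent
problem to solve, and the nilpotence principle disappears from the proof and
from the statement. This principle is a substantial theorem for twisted flag
varieties \cite{CGM}; see \cite{Ku} for a recent account of other known cases.
Moreover, our projector reduces exactly to the given ones. We can therefore
split off the summands one after another, and orthogonality never has to be
checked. The only thing left to do over $E$ is to lift a single idempotent
matrix, which we do using its Smith normal form.

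The route through prime powers and the Chinese Remainder Theorem, and the use of
the transfer to produce rational cycles, are taken from the works above, in
particular from \cite{Hau} and \cite{SZ}. The iteration in Step~1 below is the
classical Newton iteration for idempotents. The way Step~3 glues data given
modulo $m$ and over $E$ is modelled on Milnor's patching \cite[\S2]{Mi}.

Section~\ref{secprelim} recalls the standard facts on motives which we use.
The criterion is Theorem~\ref{main} in Section~\ref{secmain}.

\section{Chow motives and transfers}\label{secprelim}

Our reference for Chow motives over a field $F$ with coefficients in a
commutative ring $\Lambda$ is \cite{EKM}. We write $M(X)$ for the integral
motive of a smooth projective variety $X$, and a subscript $E$ stands for
extension of scalars to a field $E$.

If $M=(X,\rho)$ is a direct summand of $M(X)$, then
$\End(M)=\rho\End(M(X))\rho$ is a direct summand of the abelian group
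$\CH(X\times X)$, and
$$\End(M\otimes\Z/p\Z)=\End(M)/p\End(M).$$

A finite direct sum of Tate motives $\Lambda(d)$ is said to be {\it split}.
The group $\Hom(\Lambda(d),\Lambda(d'))$ is $\Lambda$ for $d=d'$ and is zero
otherwise. Hence
\begin{equation}\label{matrices}
\End\Bigl(\bigoplus_d\Lambda(d)^{\oplus n_d}\Bigr)=\prod_d\Mat_{n_d}(\Lambda).
\end{equation}
Let $\Lambda$ be $\Z$ or $\Z/p\Z$ with $p$ prime. Then the image of an
idempotent matrix is a free module. So a direct summand of a split motive is
split, and it is determined up to isomorphism by the sequence of ranks of the
matrices which form its projector. We call this sequence the {\it rank} of the
summand, or of the projector. The rank of an integral summand does not change
under reduction modulo $p$.

\begin{dfn}
Let $E/F$ be a finite Galois extension. We say that $E$ {\it splits} $X$, if
$M(X)_E$ is split. If in addition $\Gal(E/F)$ fixes every element of $\CH(X_E)$,
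then $X$ is {\it of inner type}.
\end{dfn}

The last condition does not depend on the choice of $E$, since the Chow group
of a split motive does not change under field extensions. A {\it nilsplit}
variety of inner type in the sense of \cite{SZ} is such a variety which also
satisfies the Rost nilpotence principle: every endomorphism of $M(X)$ vanishing
over a field extension is nilpotent.

Let $X$ be of inner type and split by $E$, let $m=[E:F]$, and let
$f\colon(X\times X)_E\to X\times X$ be the projection. On Chow groups we have
the usual formulas
$$f_*f^*=m,\qquad f^*f_*=\sum_{\sigma\in\Gal(E/F)}\sigma^*$$
(the degree formula and flat base change,
\cite[Example~1.7.4 and Prop.~1.7]{Fu}). As $M(X)_E$ is split, the group
$\CH((X\times X)_E)$ is generated by external products of cycles on $X_E$. These
are Galois invariant, so $f^*f_*=m$ as well. Thus, for $M=(X,\rho)$ the additive
map $\tr\colon\End(M_E)\to\End(M)$, $c\mapsto\rho\circ f_*(c)\circ\rho$, called
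the {\it transfer}, satisfies
\begin{equation}\label{transfer}
\tr(y_E)=my\quad\text{and}\quad\tr(c)_E=mc
\end{equation}
for all $y\in\End(M)$ and $c\in\End(M_E)$.

\section{Integral motives of varieties of inner type}\label{secmain}

Consider an integral motive $M$ over $F$ such that $M_E$ is split, together with
a decomposition
\begin{equation}\label{dec}
M_E=T_1\oplus\ldots\oplus T_k.
\end{equation}
Following \cite{SZ}, we call it $\Lambda$-{\it admissible}, if over $F$ one can
write $M\otimes\Lambda=M_1\oplus\ldots\oplus M_k$ with
$(M_i)_E\simeq T_i\otimes\Lambda$ for every $i$. For $\Lambda=\Z/p\Z$ the term
is shortened to $p$-{\it admissible}.

For nilsplit varieties the next statement is \cite[Thm.~3.4]{SZ}.

\begin{thm}\label{main}
Let $X$ be a smooth projective $F$-variety of inner type, split by a finite
Galois extension $E/F$ of degree $m$, and let $M$ be a direct summand of $M(X)$.

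Then the following are equivalent for a decomposition \eqref{dec}:
\begin{enumerate}
\item[1)] it is $\Z$-admissible;
\item[2)] it is $p$-admissible for all primes $p$ dividing $m$.
\end{enumerate}
\end{thm}

\begin{proof}
Reduction of coefficients shows that 1) implies 2). For $m=1$ condition 1) always
holds, so let $m>1$. We will prove the following for every direct summand $M$ of
$M(X)$, where $R=\End(M)$.

\medskip

$(*)$ {\it Suppose that for each prime $p\mid m$ a projector $\pi_p\in R/pR$ is
given, and that the rank of $(\pi_p)_E$ does not depend on $p$. Then there is a
projector $\pi\in R$ which reduces to $\pi_p$ for each $p\mid m$.}

\medskip

This suffices. Indeed, 2) provides decompositions
$M\otimes\Z/p\Z=M_{1,p}\oplus\ldots\oplus M_{k,p}$ in which $(M_{i,p})_E$ has the
same rank as $T_i$. By $(*)$ we have $M=M_1\oplus M'$, where $M_1$ reduces to
$M_{1,p}$ and $M'$ reduces to $M_{2,p}\oplus\ldots\oplus M_{k,p}$ for each
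$p\mid m$. Continuing with $M'$, we get $M=M_1\oplus\ldots\oplus M_k$ with
$M_i\otimes\Z/p\Z=M_{i,p}$. Then $(M_i)_E$ and $T_i$ have the same rank and are
therefore isomorphic.

We prove $(*)$ in three steps.

\medskip

{\bf Step 1.} (A projector modulo $m^2$).
Let $r$ be the product of the primes dividing $m$. By the Chinese Remainder
Theorem $R/rR=\prod_{p\mid m}R/pR$. Choose $x\in R$ which reduces to every
$\pi_p$. Then $t=x^2-x$ lies in $rR$.

The substitution $x\mapsto x+(1-2x)t$ preserves $x$ modulo $r$ and, since
$(1-2x)^2=1+4t$, it replaces $t$ by
$$t-t(1+4t)+t^2(1+4t)=t^2(4t-3).$$
After $j$ substitutions we have $t\in r^{2^j}R$. So we may assume that
$x^2-x\in m^2R$.

\medskip

{\bf Step 2.} (A projector over $E$).
The following fact about matrices is well known, and is implicit in Steps 1--3
of the proof in \cite{SZ}. Here is a direct argument.

\begin{lemma}\label{smith}
Let $q>1$ and let $a\in\Mat_n(\Z)$ satisfy $a^2\equiv a\pmod q$. If $a$ has the
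same rank $s$ modulo all prime divisors of $q$, then $a$ is congruent modulo $q$
to an idempotent of $\Mat_n(\Z)$.
\end{lemma}

\begin{proof}
Take the Smith normal form $a=udv$, where $u,v\in\GL_n(\Z)$ and
$d=\diag(d_1,\ldots,d_n)$ with $d_1\mid d_2\mid\ldots\mid d_n$. Replacing $a$ by
$u^{-1}au$, we may assume that $a=dw$ with $w\in\GL_n(\Z)$. The rank condition
means that $d_1,\ldots,d_s$ are prime to $q$, while $d_{s+1},\ldots,d_n$ are
divisible by every prime divisor of $q$.

Multiplying $a^2\equiv a$ by $w^{-1}$ on the right, we get $ad\equiv d$, that is,
$$(a_{ij}-\delta_{ij})\,d_j\equiv0\pmod q\quad\text{for all }i,j.$$
For $j\le s$ this gives $a_{ij}\equiv\delta_{ij}$. For $j>s$ the integer
$a_{jj}-1=d_jw_{jj}-1$ is prime to $q$. Hence $d_j\equiv0$, and the $j$-th row of
$a=dw$ vanishes modulo $q$. Thus,
$$a\equiv\begin{pmatrix}\mathrm{Id}_s&b\\0&0\end{pmatrix}\pmod q$$
for some integral block $b$, and the matrix on the right is idempotent.
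\end{proof}

By \eqref{matrices} the endomorphism $x_E$ is a tuple of integral matrices.
By Step~1 and the assumption on ranks in $(*)$, Lemma~\ref{smith} applies to each
of them with $q=m^2$. Hence $x_E+m^2c$ is a projector for some $c\in\End(M_E)$.

\medskip

{\bf Step 3.} (A projector over $F$).
Set
$$\pi=x+m\tr(c)\in R.$$
Since $\pi\equiv x\pmod m$, the element $\pi$ reduces to every $\pi_p$, and
$\pi^2-\pi=my$ for some $y\in R$.

By \eqref{transfer} we have $\pi_E=x_E+m^2c$, which is a projector. So $my_E=0$,
and $y_E=0$ because $\End(M_E)$ is torsion free. Using \eqref{transfer} again, we
conclude that
$$\pi^2-\pi=my=\tr(y_E)=0.$$
This proves $(*)$ and the theorem.
\end{proof}

\begin{rem}
The proof gives more than admissibility. Whichever decompositions of the motives
$M\otimes\Z/p\Z$ are chosen in 2), they are the reductions of one integral
decomposition of $M$, with equality of the projectors over $F$.
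\end{rem}

\begin{rem}
The rank condition in Lemma~\ref{smith} is necessary (cf. \cite[Rem.~3.8]{SZ}).
For example, $3$ and $4$ are idempotent modulo $6$, and neither lifts to an
idempotent integer. The matrix $\diag(3,4)$, however, has rank $1$ modulo $2$ and
modulo $3$, and it is congruent modulo $6$ to the idempotent matrix
$\left(\begin{smallmatrix}9&6\\-12&-8\end{smallmatrix}\right)$.
\end{rem}

\begin{rem}
Theorem~\ref{main} decides whether $M$ is a sum of two motives which are both
non-zero over $E$. To turn this into the criterion of indecomposability
\cite[Cor.~3.9]{SZ}, one has to know that no non-zero summand of $M$ vanishes
over $E$. At this point the Rost nilpotence principle is still used: the
projector of a summand vanishing over $E$ is nilpotent, and hence zero.
\end{rem}

\end{document}
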